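\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\diam}{diam}

\title[A short proof of quantitative bi-Lipschitz embedding]{A short proof of quantitative bi-Lipschitz embedding for bounded curvature manifolds and orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eriksson-Bique proved that a set of diameter at most $D$ in a complete $n$-dimensional manifold or orbifold with $|K|\le 1$ embeds in a Euclidean space, with distortion and dimension bounded in terms of $n$ and $D$. We give a short proof from Toponogov's theorem, the pigeonhole principle and a greedy coloring. Like Zolotov's proof, it needs only the lower curvature bound. Unlike the earlier proofs, it involves no induction. It gives distortion $80$ in $\ell_\infty^N$ with $\log N=O(n(1+D))$. A variant gives Euclidean distortion $O(n^3)$ in nonnegative curvature, which confirms Eriksson-Bique's prediction that flat and elliptic orbifolds have polynomial distortion.
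\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}

Which metric spaces can be placed in a Euclidean space so that distances change by at most a bounded factor? We use the following terminology.

\begin{definition}
A map $f\colon X\to Y$ of metric spaces is a \emph{bi-Lipschitz embedding with distortion at most $L$} if
\[
L^{-1}d(x,y)\le d(f(x),f(y))\le L\,d(x,y)\qquad\text{for all }x,y\in X.
\]
\end{definition}

A space that embeds in some $\R^N$ is doubling, but the converse fails \cite{Laakso}. Every compact Riemannian manifold embeds, so for manifolds the issue is to control $L$ and $N$, particularly when the volume is very small. The purpose of this paper is to give a short proof of the main theorem of Eriksson-Bique \cite[Theorem 1.3]{EB}.

\begin{theorem}\label{thm:main}
Let $M$ be a complete $n$-dimensional Riemannian manifold with sectional curvature $|K|\le1$, and let $A\subset M$ have diameter at most $D$. Then $A$, with the distance of $M$, has a bi-Lipschitz embedding in $\R^N$ with distortion at most $C(D,n)$ and with $N\le N(D,n)$.
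\end{theorem}

The same argument proves his results for orbifolds \cite[Theorems 1.4 and 1.5]{EB}.

\begin{theorem}\label{thm:orbifold}
Theorem \ref{thm:main} holds for complete Riemannian orbifolds. Moreover, a complete connected flat or elliptic orbifold of dimension $n$ has a bi-Lipschitz embedding in $\R^N$ with distortion and $N$ bounded in terms of $n$ alone.
\end{theorem}

Both follow from the next statement. That embeddings with uniform bounds exist in this generality was conjectured in \cite{EB} and proved by Zolotov \cite{Zolotov}. Our contribution is the proof, and the constants that come with it.

\begin{theorem}\label{thm:alex}
Let $A$ be a subset of an $n$-dimensional Alexandrov space $Y$. Suppose that either $Y$ has curvature $\ge-1$, $\diam A\le D$ and $\lambda=e^D$, or $Y$ has curvature $\ge0$ and $\lambda=1$. Then there is a map $F\colon A\to\R^N$, with $N\le 500(1000\lambda)^{3n}$, such that
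\[
\tfrac1{80}\,d(x,y)\le\|F(x)-F(y)\|_\infty\le d(x,y)\qquad\text{for all }x,y\in A.
\]
\end{theorem}

For flat and elliptic orbifolds, \cite{EB} obtains Euclidean distortion $\exp(O(n^4\log n))$ and suggests that the truth is polynomial in $n$. A variant of our construction confirms this. We have not found the following bound in the literature.

\begin{theorem}\label{thm:poly}
There is an absolute constant $C$ such that every $n$-dimensional Alexandrov space $Y$ of curvature $\ge0$ admits a map $F\colon Y\to\R^N$, with $N\le (Cn)^n$, whose Euclidean increments satisfy
\[
d(x,y)\le|F(x)-F(y)|\le Cn^3\,d(x,y)\qquad\text{for all }x,y\in Y.
\]
\end{theorem}

\subsection{Outline of method}

Curvature is used once. Seen from any point $x$, the set to be embedded splits into a bounded number $S$ of \emph{sectors}, each of which is almost a ray.

A \emph{frame} is a tuple of points. We give it a \emph{margin} at $x$, a length which is positive only when the points lie in clearly different directions from $x$. Let $\rho_k(x)$ be the best margin of a frame with $k$ points. Each $\rho_k$ is $1$-Lipschitz, $\rho_1(x)$ is the largest distance from $x$, and $\rho_{S+1}=0$ by the pigeonhole principle. So for any $y\ne x$ there is a $k\le S$ with
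\[
\rho_{k+1}(x)<d(x,y)/8\le\rho_k(x).
\]
If $\rho_k(x)$ is comparable to $d(x,y)$, then a net at scale $\rho_k$ tells $x$ and $y$ apart. If it is much larger, take a good frame with $k$ points. Appending $y$ must spoil its margin, because $\rho_{k+1}(x)$ is small. Hence $y$ lies roughly in the direction of one of the frame points, and the distance to that point tells $x$ and $y$ apart. One Whitney-type construction for each $k$ covers both cases, and the embedding lists the $S$ resulting maps.

\subsection{Previous work}

The proof in \cite{EB} takes local models from the collapsing theory of Cheeger, Fukaya and Gromov. It embeds these models by nested inductions, using the structure of lattices in nilpotent Lie groups. The auxiliary result on the models \cite[Theorem 1.6]{EB} is neither needed nor reproved here.

The closest work, and the simplest earlier proof known to us, is Zolotov's \cite{Zolotov}. It starts from three results of Lebedeva, Ohta and Zolotov \cite{LOZ}: angles in an Alexandrov space are totally bounded; by an iterated Ramsey argument, this excludes large subsets with ``small rough angles''; and spaces without such subsets are doubling. Zolotov then proves an extension theorem for bi-Lipschitz maps and inducts on the size of the excluded subsets. Each step passes to a subspace, halves the angle parameter and applies the extension theorem.

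We owe two ideas to \cite{Zolotov}. One is to record the largest scale at which a configuration of a given size exists, and to get distance coordinates from a configuration that cannot be enlarged \cite[Lemma 8]{Zolotov}. This is akin to the strainer charts of \cite{BGP}. The other is to glue charts whose radii form a Lipschitz function \cite[Lemma 5]{Zolotov}, which in turn is related to \cite{Assouad,LangPlaut,Seo}. Our Lemma \ref{lem:glue} is a lighter form of that step.

The new ingredient is the margin. It makes all the scales $\rho_k$ Lipschitz functions on the original space, defined with the same constants, so they can be treated independently of one another. This removes the induction and the extension theorem. Since a frame is viewed from a single point, the pigeonhole principle replaces Ramsey's theorem, and the one packing estimate we need takes two lines.

Sectors are an old device: compare Federer's directionally limited metrics \cite[2.8.9]{Federer} and Yao's cones \cite{Yao}. A bounded family of Lipschitz transition scales also occurs in Lebedeva's work on bi-Lipschitz stability of noncollapsed spaces \cite{Lebedeva}. For quotients of Euclidean spaces by groups, see \cite{BDMQV} and its references.

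\subsection{Open problems}

Flat tori show that the factor $n^3$ in Theorem \ref{thm:poly} cannot be lowered below order $\sqrt n$ \cite{KhotNaor}. For tori, $O(\sqrt{n\log n})$ suffices for embeddings in Hilbert space \cite{ART}. We do not know the right exponent in general, or whether $N$ can be made polynomial as well. Our method says nothing about lower Ricci curvature bounds \cite[Conjecture 1.11]{EB}.

\subsection{Outline}

Section \ref{sec:example} illustrates the scales $\rho_k$ and is not used later. Sections \ref{sec:tools} and \ref{sec:construction} contain the whole proof of Theorems \ref{thm:main}, \ref{thm:orbifold} and \ref{thm:alex}. The appendix serves only to prove Theorem \ref{thm:poly}.

\section{A key example}\label{sec:example}

Consider the thin torus $\R^2/(\Z\times\delta\Z)$, with $0<\delta\le1/2$, and let $x$ be the origin. With the margin of Definition \ref{def:margin}, the frame $(\frac14,0),(-\frac14,0)$ has margin $3/16$. Appending $(0,\frac\delta2)$ leaves a margin of at least $\delta/8$. Among any three points, two lie on the same side of $x$ along the long circle, and this bounds their margin by $\delta/2$. Thus $\rho_1$ and $\rho_2$ are of order $1$, while $\rho_3$ is of order $\delta$. The functions $\rho_k$ find the collapsing scale with no knowledge of the lattice.

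In general the scales vary from point to point. At distance $R$ from its tip, a thin cone of angle $\theta$ resembles a tube of circumference $\theta R$. This is why we glue along a variable radius.

\section{Preliminary results}\label{sec:tools}

Balls $B(x,r)$ are closed. We write $\|\cdot\|$ for the norm of $\ell_\infty^N$ and $|\cdot|$ for the Euclidean norm.

\subsection{Comparison geometry}

Let $\kappa\in\{0,-1\}$, and let $\mathbb M$ be Euclidean or hyperbolic $n$-space accordingly. Alexandrov spaces are complete and geodesic. We quote three standard facts about an $n$-dimensional Alexandrov space of curvature $\ge\kappa$; see \cite{BBI,BGP}, and \cite{Borzellino} for orbifolds.
\begin{itemize}
\item Complete connected $n$-dimensional Riemannian manifolds and orbifolds with sectional curvature $\ge\kappa$ are such spaces.
\item (Toponogov) Suppose that shortest paths from $x$ to $p$ and $q$ meet at angle $\theta$. Then $d(p,q)$ is at most the distance between the ends of two segments in $\mathbb M$ that have the same lengths and leave a common point at angle $\theta$.
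\item The \emph{regular} points, where the space of directions is the unit sphere $\mathbb S^{n-1}$, are dense. In a manifold every point is regular.
\end{itemize}
The following consequence is well known; compare \cite[Proposition 14]{LOZ}.

\begin{lemma}\label{lem:compare}
Let $X$ be a finite subset of such a space, let $x\in X$ and let $o\in\mathbb M$. There is a map $p\mapsto\bar p$ from $X$ to $\mathbb M$ with $d(o,\bar p)=d(x,p)$ and $d(\bar p,\bar q)\ge d(p,q)$ for all $p,q\in X$.
\end{lemma}

\begin{proof}
If $x$ is regular, identify the directions at $x$ with those at $o$. Choose a shortest path from $x$ to $p$, and let $\bar p$ be the end of the segment from $o$ with the same direction and length. The inequality is Toponogov's theorem. For general $x$, do this at regular points tending to $x$ and take a convergent subsequence of the maps.
\end{proof}

\begin{definition}
A finite metric space $X$ \emph{has $S$ sectors} if for each $x\in X$ it is the union of $S$ sets, the \emph{sectors at $x$}, such that any $p,q$ in a common sector, named so that $d(x,p)\ge d(x,q)$, satisfy
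\begin{equation}\label{eq:sector}
d(p,q)\le d(x,p)-d(x,q)+\tfrac1{240}\,d(x,q).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:sector}
In the setting of Theorem \ref{thm:alex}, every finite set $X\subset A$ has $\lfloor(1000\lambda)^n\rfloor$ sectors.
\end{lemma}

\begin{proof}
Fix $x\in X$ and apply Lemma \ref{lem:compare}. Let $\xi_p\in\mathbb S^{n-1}$ be the direction from $o$ to $\bar p$, chosen arbitrarily if $p=x$. Suppose $u=d(x,p)\ge v=d(x,q)$. Let $c$ be the distance from $\bar q$ to the point of the segment $o\bar p$ at distance $v$ from $o$. In Euclidean space $c=v|\xi_p-\xi_q|$. In hyperbolic space $c\le2\sinh(c/2)=\sinh(v)\,|\xi_p-\xi_q|$, and $\sinh v\le e^Dv$. In both cases
\[
d(p,q)\le u-v+\lambda v\,|\xi_p-\xi_q|.
\]
By the usual volume count, $\mathbb S^{n-1}$ is covered by at most $(1+960\lambda)^n$ Euclidean balls of radius $1/(480\lambda)$. Their preimages under $p\mapsto\xi_p$ are the sectors.
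\end{proof}

\subsection{Embedding lemmas}

The first lemma lets us work with finite spaces.

\begin{lemma}\label{lem:finite}
Fix a norm on $\R^N$ and constants $0<c\le C$. Suppose that each finite subset of a metric space $A$ has a map to $\R^N$ multiplying every distance by a factor in $[c,C]$. Then so does $A$.
\end{lemma}

\begin{proof}
Fix $x_0\in A$. The maps that send each $x\in A$ into $B(0,Cd(x,x_0))$ form a compact space, by Tychonoff's theorem. Each pair of points imposes a closed condition on such a map, and any finitely many of these conditions can be met together.
\end{proof}

The second lemma glues local maps $g_p$ at a variable scale $\rho$.

\begin{lemma}[Gluing lemma]\label{lem:glue}
Let $X$ be a finite metric space with $S$ sectors, and let $\rho\colon X\to[0,\infty)$ be $1$-Lipschitz. For each $p\in X$ let $g_p\colon X\to\ell_\infty^k$ be $1$-Lipschitz with $g_p(p)=0$. Then there is a $1$-Lipschitz map $G\colon X\to\ell_\infty^{1+240S(k+1)}$ with the following property. If
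\[
d(x,y)\le8\rho(x)\qquad\text{and}\qquad\|G(x)-G(y)\|<\rho(x)/10,
\]
then some $p\in X$ satisfies
\[
d(x,p)\le\tfrac1{10}\rho(x),\qquad d(y,p)\le\tfrac15\rho(x),\qquad\|G(x)-G(y)\|\ge\|g_p(x)-g_p(y)\|.
\]
\end{lemma}

\begin{proof}
\emph{The net.} Let $P$ be a maximal subset of $\{\rho>0\}$ in which distinct points satisfy $d(p,q)>\frac1{10}\min\{\rho(p),\rho(q)\}$. By maximality, every $x$ with $\rho(x)>0$ has some $p\in P$ with
\begin{equation}\label{eq:net}
d(x,p)\le\tfrac1{10}\min\{\rho(x),\rho(p)\}.
\end{equation}

\emph{The colors.} A subset of $B(p,12t)$ whose points are more than $t/10$ apart has at most $240S$ elements. Indeed, cut $[0,12t]$ into $240$ intervals of length $t/20$. By \eqref{eq:sector}, two points in one sector at $p$, with distances to $p$ in one interval, are at most $t/20+12t/240=t/10$ apart.

Go through $P$ in order of nonincreasing $\rho$, and give each $p$ a color not used by the earlier points in $B(p,12\rho(p))$. These points and $p$ are more than $\rho(p)/10$ apart, so $240S$ colors suffice. Distinct points of the same color satisfy
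\begin{equation}\label{eq:color}
d(p,q)>12\min\{\rho(p),\rho(q)\}.
\end{equation}

\emph{The map.} Let $Q$ be a nonempty color class. For distinct $p,q\in Q$ we have $\rho(p)+\rho(q)\le2\min\{\rho(p),\rho(q)\}+d(p,q)\le2d(p,q)$. So for $z\in B(p,\rho(p)/4)$ and $w\in B(q,\rho(q)/4)$,
\[
d(z,w)\ge\tfrac14(\rho(p)+\rho(q))\ge\|g_p(z)-g_q(w)\|.
\]
Hence the balls $B(p,\rho(p)/4)$, $p\in Q$, are disjoint, and the map equal to $g_p$ on $B(p,\rho(p)/4)$ is $1$-Lipschitz on their union. Extend each coordinate $f$ by McShane's formula $z\mapsto\min_w(f(w)+d(z,w))$. This gives a $1$-Lipschitz map $g_Q\colon X\to\ell_\infty^k$. Let $G$ consist of $\rho$, of $d(\cdot,Q)$ and $g_Q$ for every $Q$, and of zero coordinates if needed.

\emph{The property.} Let $x,y$ be as in the statement, and put $s=\rho(x)>0$. Take $p$ as in \eqref{eq:net}, and let $Q$ be its color class. Since $d(\cdot,Q)$ is a coordinate of $G$, some $q\in Q$ has $d(y,q)<0.2s$. Since $\rho$ is a coordinate, $\rho(y)>0.9s$, and so $\rho(q)>0.7s$. Also $\rho(p)\ge0.9s$. Therefore
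\[
d(p,q)<0.1s+8s+0.2s<12\cdot0.7s<12\min\{\rho(p),\rho(q)\},
\]
and \eqref{eq:color} forces $q=p$. Thus $x$ and $y$ lie in $B(p,0.2s)\subset B(p,\rho(p)/4)$, where $g_Q=g_p$.
\end{proof}

\section{Construction of embeddings}\label{sec:construction}

\subsection{Frames and scales}

Let $X$ be a finite metric space with $S$ sectors.

\begin{definition}\label{def:margin}
A \emph{frame} is a tuple $a=(a_1,\dots,a_k)\in X^k$, with repetitions allowed. Its \emph{margin} $m(x,a)$ at $x\in X$ is the smallest of the numbers $d(x,a_i)$, for $1\le i\le k$, and
\begin{equation}\label{eq:pair}
\tfrac12\Bigl(d(a_i,a_j)-\max\{d(x,a_i),d(x,a_j)\}+\tfrac12\min\{d(x,a_i),d(x,a_j)\}\Bigr),
\end{equation}
for $1\le i<j\le k$. The \emph{$k$th scale} at $x$ is $\rho_k(x)=\max_{a\in X^k}m(x,a)$.
\end{definition}

\begin{lemma}\label{lem:scales}
The margins and scales have the following properties.
\begin{enumerate}
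\item The functions $m(\cdot,a)$ and $\rho_k$ are $1$-Lipschitz, and $\rho_k\ge0$.
\item $\rho_1(x)\ge d(x,y)$ for all $x,y$, and $\rho_{S+1}=0$.
\item Let $r=d(x,y)>0$ and $a\in X^k$. If $m(x,a)\ge r$ and $\rho_{k+1}(x)<r/8$, then $d(x,a_i)-d(y,a_i)>r/4$ for some $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each number in Definition \ref{def:margin} is $1$-Lipschitz in $x$, and minima and maxima preserve this. The frame $(x,\dots,x)$ has margin $0$ at $x$.

(2) The frame $(y)$ has margin $d(x,y)$. Among $S+1$ entries, two lie in a common sector at $x$. For these two, \eqref{eq:pair} is at most $0$ by \eqref{eq:sector}.

(3) The frame $(a_1,\dots,a_k,y)$ has margin less than $r/8$ at $x$. The numbers that define $m(x,a)$ are at least $r$, and so is $d(x,y)$. Hence \eqref{eq:pair} is less than $r/8$ for some pair $a_i,y$. As $d(x,a_i)\ge r$, this says that $d(y,a_i)-d(x,a_i)+r/2<r/4$.
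\end{proof}

\subsection{Spaces with boundedly many sectors}

\begin{theorem}\label{thm:sectors}
A finite metric space $X$ with $S$ sectors has a $1$-Lipschitz map $F\colon X\to\ell_\infty^{500S^3}$ such that $\|F(x)-F(y)\|\ge d(x,y)/80$ for all $x,y\in X$.
\end{theorem}

\begin{proof}
Let $1\le k\le S$. For each $p\in X$ choose a frame $a(p)\in X^k$ with $m(p,a(p))=\rho_k(p)$, and set
\begin{equation}\label{eq:chart}
g_p(z)=\bigl(d(z,a_i(p))-d(p,a_i(p))\bigr)_{i=1}^k.
\end{equation}
Let $G_k$ be the map that Lemma \ref{lem:glue} produces from $\rho_k$ and these $g_p$. Then $F=(G_1,\dots,G_S)$ is $1$-Lipschitz. It has at most $S(1+240S(S+1))\le500S^3$ coordinates, and we pad it with zeros.

Let $r=d(x,y)>0$. By Lemma \ref{lem:scales}(2) there is a $k\in\{1,\dots,S\}$ with $\rho_{k+1}(x)<r/8\le\rho_k(x)$. Put $s=\rho_k(x)$. If $\|G_k(x)-G_k(y)\|\ge s/10$ we are done, because $s/10\ge r/80$. Otherwise take the point $p$ given by Lemma \ref{lem:glue}. Then $r\le d(x,p)+d(p,y)\le0.3s$, while Lemma \ref{lem:scales}(1) gives
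\[
m(x,a(p))\ge\rho_k(p)-d(x,p)\ge s-2d(x,p)\ge0.8s\ge r.
\]
By Lemma \ref{lem:scales}(3), $\|G_k(x)-G_k(y)\|\ge\|g_p(x)-g_p(y)\|>r/4$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:alex}]
By Lemma \ref{lem:sector}, Theorem \ref{thm:sectors} applies to every finite subset of $A$, with the same $S=\lfloor(1000\lambda)^n\rfloor$. Lemma \ref{lem:finite} gives the map on all of $A$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:orbifold}]
A complete connected manifold or orbifold with $|K|\le1$ is an Alexandrov space of curvature $\ge-1$. A flat or elliptic one has curvature $\ge0$. So Theorem \ref{thm:alex} applies, with $\lambda=e^D$ or $\lambda=1$ respectively. Since $\|v\|\le|v|\le\sqrt N\,\|v\|$ on $\R^N$, the map $F$ has Euclidean distortion at most $\max\{80,\sqrt N\}$.
\end{proof}

\section{Appendix: polynomial distortion}

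We prove Theorem \ref{thm:poly}. Two changes are needed. Frames with nearly right angles bring the number of scales down to $O(n)$, and weights in the gluing step remove the loss of $\sqrt N$.

By Lemma \ref{lem:finite} it suffices to treat a finite set $X\subset Y$. Lemma \ref{lem:compare} and a volume count in $\R^n$ give the following bound.
\begin{equation}\label{eq:pack}
\text{A $t$-separated subset of $B(x,Rt)$ has at most $(1+2R)^n$ points.}
\end{equation}

\subsection{Frames with nearly right angles}

Put $\alpha=1/(2n)$ and $h(u,v)=(u^2+v^2-2\alpha uv)^{1/2}$. This is the third side of a plane triangle with sides $u,v$ and a fixed angle between them, so it is $1$-Lipschitz in each variable. Redefine $m(x,a)$ as the smallest of the numbers
\[
\alpha\,d(x,a_i)\qquad\text{and}\qquad\tfrac12\bigl(d(a_i,a_j)-h(d(x,a_i),d(x,a_j))\bigr),\quad i<j.
\]
Define $\rho_k$ from $m$ as before. Lemma \ref{lem:scales}(1) still holds, and $\rho_1(x)\ge\alpha\,d(x,y)$ for all $y$.

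\begin{lemma}\label{lem:right}
We have $\rho_{4n}=0$. If $r=d(x,y)>0$, $a\in X^k$, $m(x,a)\ge r$ and $\rho_{k+1}(x)<\alpha r/8$, then $d(x,a_i)-d(y,a_i)>\alpha r/4$ for some $i$.
\end{lemma}

\begin{proof}
Suppose $a\in X^k$ has $m(x,a)>0$. Apply Lemma \ref{lem:compare} with $o=0\in\R^n$. The unit vectors $\bar a_i/|\bar a_i|$ have inner products $t_{ij}<\alpha$ for $i\ne j$. Their Gram matrix is positive semidefinite, with trace $k$ and rank at most $n$. Hence $\sum t_{ij}\ge0$ and $\sum t_{ij}^2\ge k^2/n$. As in the linear programming bound for spherical codes \cite{DGS}, we get
\[
\frac{k^2}{n}-\alpha k^2\le\sum_{i,j}(t_{ij}+1)(t_{ij}-\alpha)<2k,
\]
since the terms with $i\ne j$ are nonpositive. Thus $k<4n$.

For the second claim, append $y$ to $a$ as in Lemma \ref{lem:scales}(3). This gives an $i$ with $d(y,a_i)<h(u,r)+\alpha r/4$, where $u=d(x,a_i)\ge r/\alpha$. Finally, $h(u,r)\le u-\alpha r+r^2/(2u)\le u-\alpha r/2$.
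\end{proof}

\subsection{Gluing in the Euclidean norm}

We use the Mazur map \cite{Mazur}, with an exponent of order $n$, to build the weights. Partitions of unity with a similar logarithmic dependence on the doubling constant appear in \cite{LeeNaor}.

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Fix $1\le k<4n$ and write $\rho=\rho_k$. Take the net $P$ from the proof of Lemma \ref{lem:glue}. Define $a(p)$ and $g_p$ as in \eqref{eq:chart}, using the new margin.

\emph{The weights.} For $p\in P$ let $u_p(x)=\max\{\rho(p)/5-d(x,p),0\}$, and let $P(x)=\{p\in P:u_p(x)>0\}$. For $p\in P(x)$ we have
\begin{equation}\label{eq:support}
\tfrac56\rho(x)<\rho(p)<\tfrac54\rho(x),\qquad d(x,p)<\tfrac15\rho(p)<\tfrac14\rho(x).
\end{equation}
The points of $P(x)$ are $\rho(x)/12$-separated, so there are at most $7^n$ of them by \eqref{eq:pack}. Together with \eqref{eq:net}, this shows that $u=(u_p)_{p\in P}$ satisfies
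\[
\rho(x)/12\le\|u(x)\|_{2n}\le\rho(x),\qquad\|u(x)-u(y)\|_{2n}\le(2\cdot7^n)^{1/(2n)}d(x,y)\le4d(x,y).
\]
Let $T(v)=\|v\|_{2n}^{1-n}(v_p^n)_{p\in P}$, with $T(0)=0$. Then $|T(v)|=\|v\|_{2n}$. For $v\neq0$, H\"older's inequality gives $|dT_v(w)|\le n\|w\|_{2n}+(n-1)\|w\|_{2n}$. So $\varphi=T\circ u$ is $8n$-Lipschitz in the Euclidean norm, $\varphi(x)$ is supported in $P(x)$, and
\[
\rho(x)/12\le|\varphi(x)|\le\rho(x).
\]

\emph{The map.} Obtain $b_p\colon X\to\R^k$ by truncating each coordinate of $g_p/\rho(p)$ to $[-1,1]$. Set
\[
H_p(x)=\varphi_p(x)\,\bigl(\sqrt k,\,b_p(x)\bigr)\in\R^{k+1},\qquad H=(H_p)_{p\in P}.
\]
For points $x,y$ at distance $r>0$, put
\[
\Delta=\sqrt k\,|\varphi(x)-\varphi(y)|,\qquad E^2=\sum_{p\in P(x)}\varphi_p(x)^2\,|b_p(x)-b_p(y)|^2.
\]
We have $|b_p|\le\sqrt k$ and
\[
\varphi_p(x)b_p(x)-\varphi_p(y)b_p(y)=\varphi_p(x)\bigl(b_p(x)-b_p(y)\bigr)+\bigl(\varphi_p(x)-\varphi_p(y)\bigr)b_p(y).
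\]
It follows that
\[
\max\{\Delta,E/2\}\le\max\{\Delta,E-\Delta\}\le|H(x)-H(y)|\le2\Delta+E.
\]
Now $\Delta\le8n\sqrt k\,r$, and $E\le2\sqrt k\,r$ by \eqref{eq:support}. So $H$ is $36n^{3/2}$-Lipschitz.

\emph{The lower bound.} Suppose that
\begin{equation}\label{eq:level}
\rho_{k+1}(x)<\alpha r/8\le s,\qquad\text{where }s=\rho(x).
\end{equation}
If $r\ge s/2$, then $P(x)$ and $P(y)$ are disjoint, since a common point $p$ would give $r<2\rho(p)/5<s/2$. Hence $\Delta\ge|\varphi(x)|\ge s/12\ge\alpha r/96$.

If $r<s/2$, let $p\in P(x)$. By \eqref{eq:support}, $x$ and $y$ lie in $B(p,\rho(p))$, where the truncation has no effect, and $m(x,a(p))\ge\frac45\rho(p)>r$. Lemma \ref{lem:right} gives $|b_p(x)-b_p(y)|\ge\alpha r/(5s)$. Hence $E\ge\alpha r/60$. In both cases $|H(x)-H(y)|\ge\alpha r/120$.

\emph{The dimension.} Color $P$ as in Lemma \ref{lem:glue}, with $60n$ in place of $12$. By \eqref{eq:pack}, $(1+1200n)^n$ colors suffice. Let $\widetilde H=(\sum_{p\in Q}H_p)_Q$, where $Q$ runs over the color classes. By \eqref{eq:support}, the points of $P(x)$ have distinct colors. So each class meets $P(x)\cup P(y)$ at most twice, and $|\widetilde H(x)-\widetilde H(y)|\le\sqrt2\,|H(x)-H(y)|$. Thus $G_k=(\rho,\widetilde H)$ is $52n^{3/2}$-Lipschitz.

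Assume \eqref{eq:level} again, so that $r\le16ns$. If $\rho(y)\le s/2$, then $|\rho(x)-\rho(y)|\ge\alpha r/16$. Otherwise $s/2<\rho(y)\le s+r$, and all $p\in P(x)$ and $q\in P(y)$ satisfy
\[
d(p,q)<\frac s4+r+\frac{s+r}4\le21ns<60n\cdot\frac{5s}{12}<60n\min\{\rho(p),\rho(q)\}.
\]
Then the points of $P(x)\cup P(y)$ have distinct colors, so $|\widetilde H(x)-\widetilde H(y)|=|H(x)-H(y)|$. Either way, $|G_k(x)-G_k(y)|\ge\alpha r/120$.

Since $\rho_1(x)\ge\alpha r$ and $\rho_{4n}=0$, every pair $x\ne y$ satisfies \eqref{eq:level} for some $k<4n$. Therefore $(G_1,\dots,G_{4n-1})$ multiplies each distance by a factor between $1/(240n)$ and $104n^2$. It has at most $4n(1+4n(1+1200n)^n)\le(Cn)^n$ coordinates. Multiplying it by $240n$ completes the proof.
\end{proof}

\end{document}
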